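\documentclass[amsmath,amssymb,preprint]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\LL}{{\cal L}}

\begin{document}

\title{Parallel Algorithm for the Exact Partition Functions of Lattice Heteropolymers in Polynomial Time per Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic algorithm that calculates the exact partition functions of all $q^N$ heteropolymers of length $N$ on the square lattice in total time $q^N N^{O(1)}$. This is optimal up to a polynomial factor. The cost per sequence is already polynomial for the variants of one segment of $\Theta(\sqrt N\log N)$ monomers, so the calculation splits into equal jobs that need subexponential memory and no communication. The conformations are classified by a coarse outline of the segment, and the sum over conformations is turned into a constant number of families of thin matrix products. A second algorithm works in any dimension $D$ and costs $\exp[O(\log^D N)]$ per sequence. The best earlier bounds known to us, per sequence, are exponential in a power of $N$.
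\end{abstract}

\maketitle

\section{Introduction}

Self-avoiding chains with contact interactions are basic models of polymer collapse and protein folding~\cite{LD89}. For heteropolymers one usually needs many sequences at once, in order to find those with a unique ground state, to follow the effect of mutations, or to average over sequences~\cite{LHTW96,IT02,HIT11,SBJ05}.

A sequence $a=(a_1,\dots,a_N)$ is a word over $q\ge2$ monomer types. A conformation is a self-avoiding walk ${\bf r}_1,\dots,{\bf r}_N$ on $\mathbb Z^D$ with ${\bf r}_1=0$. Its energy is $-\epsilon K$, where
\be
K=\sum_{j>i+1,\ |{\bf r}_i-{\bf r}_j|=1} n(a_i,a_j)
\ee
and $n$ is a symmetric table of integers. With $z=e^{\epsilon/k_BT}$, the partition function is
\be
Z_a(z)=\sum_K\Omega_a(K)\,z^K ,
\ee
where $\Omega_a(K)$ counts the conformations of energy $-\epsilon K$. To calculate $Z_a$ will mean to find every integer $\Omega_a(K)$. We keep $D\ge 2$, $q$ and $n$ fixed, and logarithms are to base 2.

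Lee, Kim and Lee~\cite{LKL11} gave a parallel enumeration algorithm for this model, in which conformations are classified by their bounding boxes. For the square-lattice homopolymer they measured a running time of about $2.43^N$ and reached $N=36$. Transfer matrices lowered the measured growth to about $1.6^N$~\cite{L16} and have reached 55 steps~\cite{BGJ20}. These transfer matrices do not record positions along the chain, so they do not apply to heteropolymers.

Subexponential bounds are known for related problems. Zbarsky~\cite{Z19} counts self-avoiding walks in time $\exp[O(\sqrt{N\log N})]$ for $D=2$ and $\exp[O(N^{1-1/D}\log N)]$ for $D\ge3$. Fu and Wang~\cite{FW07} find a ground state of one sequence of the hydrophobic-polar (HP) model in time $\exp[O(N^{1-1/D}\log N)]$. That problem is NP-hard~\cite{CGPPY98,BL98}, so an isolated $Z_a$ cannot be found in polynomial time unless ${\rm P}={\rm NP}$. Complete scans of sequence space rely on enumerated contact sets, and have reached $N=30$ on the square lattice~\cite{IT02,HIT11} and $N=19$ on the cubic lattice~\cite{SBJ05}. To our knowledge, every proven bound on the cost per sequence is at least exponential in $\sqrt N$.

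In this work we show that the superpolynomial cost need not be paid again for each sequence. A {\it library} is a set of sequences $\LL={\cal A}_1\times\dots\times{\cal A}_N$, where ${\cal A}_i$ is a nonempty set of types. Position $i$ is {\it variable} if $|{\cal A}_i|\ge2$. On the square lattice, we calculate $Z_a$ for all $a\in\LL$ in time
\be
|\LL|\,N^{O(1)},
\label{main2}
\ee
provided that a certain number $M=\Theta(\sqrt N\log N)$ of consecutive positions are variable. In particular, all $q^M$ variants of a segment can be treated, at all temperatures, in time $\exp[O(\sqrt N\log N)]$. This is the order of the Fu--Wang bound for one ground state of one sequence. In any dimension, a library with $V\ge1$ variable positions, placed anywhere, is treated in time
\be
|\LL|\,\exp\!\left[O\!\left((N/V)^{D-1}\log^DN\right)\right].
\label{mainD}
\ee
The improvement is in the cost per sequence. We do not improve the asymptotic cost of a single isolated chain.

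\section{The Method}

The square-lattice algorithm has three ingredients:
(1) a classification of the conformations by an outline that takes few bits to write down;
(2) a separator that depends only on the outline, and that leaves two large parts of the variable segment on opposite sides; and
(3) fast matrix multiplication, which combines the two sides for all sequences at once.
Section~\ref{spins} holds in any dimension, Secs.~\ref{outline}--\ref{factor} treat $D=2$, and Sec.~\ref{higher} gives the algorithm for general $D$.

\subsection{Conformations as spin configurations}
\label{spins}

Every site of $\Lambda=\{-N,\dots,N\}^D$ carries a {\it spin}. A spin is either empty, or consists of a label $i\in\{1,\dots,N\}$, a direction to the predecessor if $i>1$, and a direction to the successor if $i<N$. It has $O(N)$ states. We impose two rules.
\begin{itemize}
\item[(S1)] The origin, and no other site, has label 1. No direction points out of $\Lambda$.
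\item[(S2)] If a spin with label $i$ points to a site as its successor (predecessor), that site has label $i+1$ ($i-1$) and points back to it as its predecessor (successor).
\end{itemize}
Following successors from the origin gives a conformation. Following predecessors from any occupied site leads to the origin, so no other site is occupied. The configurations obeying both rules are therefore in bijection with the conformations.

Give a lattice edge weight $0$ if (S2) fails on it. Otherwise give it weight $z^{n(a_i,a_j)}$ if its ends have labels $i,j$ with $|i-j|>1$, and weight $1$ in all other cases. Then $Z_a$ is the sum, over configurations obeying (S1), of the product of the edge weights. Any further sequence-independent restrictions on single spins may be imposed along with (S1) in everything that follows.

We shall use two simple facts.

{\it Runs.} Suppose that the spins on a set $X\subset\Lambda$ are known. The labels absent from $X$ form maximal intervals, called runs. A run starts at the origin, or at the site to which the preceding label points, and it stays in one connected component of $\Lambda\setminus X$. Hence {\it the spins on $X$ determine the set of labels in each component of $\Lambda\setminus X$.} Candidate spins on $X$ are discarded if they repeat a label, break a single-spin rule, or give some run no starting site in $\Lambda\setminus X$.

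{\it Transfer matrix.} A {\it tally} is a vector of $m$ integers between $0$ and $N$ that is a sum of nonnegative contributions from single spins. Let $U$ be contained in a union of mutually nonadjacent cubes of side at most $h$, and fix the spins on the sites adjacent to $U$. Consider the sum, over spins on $U$ with a prescribed tally, of the product of the weights of the edges having an end in $U$. It can be calculated in time
\be
N^{O(h^{D-1}+m)} .
\label{tm}
\ee
Indeed, as in the usual transfer matrix method~\cite{E80}, we add the sites of each cube in lexicographic order, keeping the spins of the last layer and the tally so far. All polynomials that arise have $N^{O(1)}$ bits.

\subsection{Classification of the conformations by their outlines}
\label{outline}

Let $D=2$, and put
\be
t=2^{16},\quad k=10^9,\quad R=\lceil\sqrt N\,\rceil,\quad \ell=\lceil\lambda R\log N\rceil,\quad M=k\ell .
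\label{param}
\ee
The constant $\lambda$ is chosen in Sec.~\ref{result}, and $N$ is taken so large that $M\le N$. The {\it window} is a segment of $M$ consecutive variable positions. We cut it into $k$ {\it stretches} of $\ell$ consecutive positions. In Secs.~\ref{outline}--\ref{factor} the types outside the window are fixed.

For $\sigma\in\{0,\dots,t-1\}$, the horizontal and vertical lines with coordinate in $\sigma+\frac12+t\mathbb Z$ cut the plane into $t\times t$ {\it tiles}. Each bond between two window monomers crosses these lines for exactly one $\sigma$. We choose the smallest $\sigma$ that minimizes the number of crossing bonds. There are then at most $M/t$ of them.

Index the resulting tiles by $\mathbb Z^2$. For $\alpha\in\{0,\dots,R-1\}$, the {\it wall} $\alpha$ is the union of the tiles with at least one index congruent to $\alpha$ modulo $R$. Each monomer lies in at most two walls. We choose the smallest $\alpha$ that minimizes the number of monomers in the wall, which is then at most $2N/R\le2R$. The other tiles form mutually nonadjacent square {\it rooms} of $(R-1)^2$ tiles. The choice of sparse lines by averaging over shifts is as in Refs.~\cite{B94,Z19}.

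The {\it outline} of a conformation consists of
\begin{itemize}
\item the tally $\tau$ formed by the $t$ crossing numbers and the $R$ wall occupation numbers, which determines $\sigma$ and $\alpha$;
\item the site of the first window monomer;
\item the label, position and direction of each window bond that crosses from one tile to another.
\end{itemize}
Every conformation has exactly one outline. Conversely, let an outline be given, so that $\sigma$ is known. If each bond is attributed to its lower label, then having this outline amounts to having tally $\tau$ and obeying restrictions on single spins.

The labels of the crossing bonds can be chosen in at most $(et)^{M/t}$ ways. Taken in order, each of these bonds leaves a known tile through one of $4t$ exits. The number of candidate outlines is therefore at most
\be
(N+1)^{t+R}\,(2N+1)^2\,(4et^2)^{M/t}.
\label{noutline}
\ee

\subsection{Separation of the window}
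\label{separate}

We need a planar separator that avoids most of a small set of marked vertices. The following lemma is a form of Djidjev's theorem on separators with vertex costs~\cite{D00}. We include a proof, adapted from Har-Peled~\cite{H11}.

\begin{lemma}
\label{planar}
Let a planar graph have $\nu$ vertices, of which $k>20$ are marked. There is a set $S$ of at most $12\sqrt\nu$ vertices, at most $12\sqrt k$ of them marked, such that the other vertices form two parts with no edge between them. Each part contains at least $k/20-12\sqrt k$ marked vertices.
\end{lemma}

\pf By Koebe's theorem~\cite{K36}, the vertices can be represented by closed disks with disjoint interiors, so that adjacent vertices have touching disks. Take a smallest disk containing at least $k/20$ marked centers, and scale it to be the unit disk about the origin. The square $[-2,2]^2$ is covered by 16 disks of radius less than 1, so more than $k/5$ marked centers lie outside this square.

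Draw a circle about the origin with radius uniform in $[1,2]$, and let $S$ be the set of disks that it meets. A disk of radius $x$ belongs to $S$ with probability $\pi\le2\min(x,\frac12)$. If $\pi>0$, this disk contains a disk of radius $\min(x,\frac12)$ that lies within distance 3 of the origin. Comparing areas gives $\sum\pi^2\le36$.

By the Cauchy--Schwarz inequality, the expected size of $S$ is at most $6\sqrt\nu$, and its expected number of marked vertices is at most $6\sqrt k$. The sum of these two random variables, each divided by its bound, has mean at most 2. Some circle therefore satisfies both size bounds of the lemma. The disks inside it and the disks outside it are the two parts. \epf

\begin{lemma}
\label{geom}
Given a candidate outline, in time $N^{O(R)}$ we can either reject it, in which case no conformation has it, or find a partition of the stretches into $A,B,C$ and a set $Y$ of tiles such that
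\be
|A|,|B|\ge k/25,\qquad |C|\le12\sqrt k,\qquad |Y|\le2k+27\sqrt k\,R .
\label{sizes}
\ee
They have the following property. For any conformation with this outline, let $X\subset\Lambda$ consist of the sites in the wall, the sites in the tiles of $Y$, and the sites of the stretches in $C$. Then no component of $\Lambda\setminus X$ contains both a monomer of $A$ and a monomer of $B$.
\end{lemma}

\pf Take a conformation with the given outline, and let $\gamma$ be the polygonal arc through its window monomers. The outline determines the tile of every window label. Call a tile {\it special} if it contains the first or last monomer of a stretch. Call it {\it open} if it meets $\Lambda$, is not special, and is not in the wall.

{\it A graph determined by the outline.} Inside an open tile, $\gamma$ consists of disjoint arcs, called chords, with distinct ends on the boundary of the tile. Each chord belongs to a single stretch. The chords cut the tile into faces, and every face contains a piece of the tile boundary. Two boundary points belong to the same face exactly when no chord has ends that separate them along the boundary. A chord borders the two faces that meet at either of its ends. The outline gives the ends and the labels of all chords, so it determines all these incidences.

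Let $\Gamma$ be the graph whose vertices are the $k$ stretches and the faces of the open tiles. Join two faces if they share a piece of a side of a tile, and join a face to a stretch if a chord of that stretch borders it. Then $\Gamma$ is the same for all conformations with the given outline. It is also planar. To draw it, place a point in each face, connect that point within the face to the shared sides and to the bordering chords, and contract the arc of each stretch to a point.

{\it A separator in $\Gamma$.} Call a component of the subgraph formed by the faces a cluster. Each cluster lies in one room, so it has at most $R^2+M\le2R^2$ faces. Suppose that $u$ clusters are adjacent to three or more stretches. Contracting them gives a planar bipartite graph on $k+u$ vertices with at least $3u$ edges. Euler's formula gives $3u\le2(k+u)$, that is, $u\le2k$.

Keep these clusters, replace each cluster adjacent to exactly two stretches by an edge between them, and delete the other clusters. The resulting graph $\Gamma'$ is planar and has at most $k+4kR^2\le5kR^2$ vertices. Apply Lemma~\ref{planar} to $\Gamma'$, with the stretches marked. Let $A$ and $B$ be the stretches in the two parts, and $C$ those in $S$. Let $Y$ consist of the special tiles and the tiles that contain a face of $S$. This gives Eq.~(\ref{sizes}). A path from $A$ to $B$ in $\Gamma-S$ would give one in $\Gamma'-S$, so there is no such path.

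The algorithm builds $\Gamma$ from the outline and finds a suitable $S,A,B$ by trying $N^{O(R)}$ possibilities. It rejects the outline if the chords cross or the search fails.

{\it Lattice paths.} Consider a lattice path in $\Lambda\setminus X$. All its sites lie in open tiles outside $Y$. Map each site to its stretch if it holds a window monomer, and to its face otherwise. No image lies in $S$.

If a step of the path is a bond of $\gamma$, its ends have the same image, because bonds between different stretches have their ends in special tiles. Otherwise the interior of the step misses $\gamma$. It then runs through one face, or through two adjacent faces, in the tiles of its ends. Each end lies in the corresponding face or on a chord bordering it. The lattice path thus gives a walk in $\Gamma-S$, and cannot join $A$ to $B$. \epf

\subsection{Factorization of the partition function}
\label{factor}

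A {\it frame} consists of an outline, the positions of the monomers of the stretches in $C$, and all the spins on the resulting set $X$. Every conformation has exactly one frame.

Given a candidate frame, the runs determine the labels in each component of $\Lambda\setminus X$. Let $U_A$ be the union of the components that receive a label of $A$, and let $U_B$ be the union of the others. If $U_A$ receives a label of $B$, we discard the frame, since by Lemma~\ref{geom} no conformation has it. There are no edges between $U_A$ and $U_B$, and all labels of $C$ lie on $X$.

Two links between the sides remain. Some labels of $A$ and $B$ lie on $X$, where both sides can touch them, and the tallies of the sides must add up correctly. We therefore define a {\it term} $\theta$ to be a frame, together with a choice of types for the labels of $A\cup B$ on $X$ and a partial tally $\tau'$.

Write $a_A,a_B,a_C$ for the parts of the sequence on the three sets of stretches. In the following two sums, each component is restricted to the labels that it receives, the single-spin restrictions of the outline are imposed, and the types of the labels of $A\cup B$ on $X$ are read from $\theta$.
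\begin{itemize}
\item $F_\theta(a_A,a_C)$ is zero if $a_A$ disagrees with the types chosen in $\theta$. Otherwise it is the sum, over spins on $U_A$ with tally $\tau'$, of the product of the weights of the edges that have an end in $U_A$ or both ends in $X$.
\item $G_\theta(a_B,a_C)$ is zero if $a_B$ disagrees with the types chosen in $\theta$. Otherwise it is the sum, over spins on $U_B$ with tally $\tau-\tau'-\tau(X)$, of the product of the weights of the edges that have an end in $U_B$. Here $\tau(X)$ is the contribution of the spins on $X$.
\end{itemize}
For a given sequence, each conformation occurs in exactly one term, with its correct weight. Conversely, each pair of spin configurations with nonzero weight combines with the spins on $X$ into a conformation having that frame. Hence
\be
Z_a=\sum_{(A,B,C)}\ \ \sum_{\theta\text{ with partition }(A,B,C)}F_\theta(a_A,a_C)\,G_\theta(a_B,a_C).
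\label{product}
\ee
The outer sum has at most $3^k$ values, a number independent of $N$. For fixed $a_C$, the inner sum is a matrix product, with rows indexed by $a_A$ and columns by $a_B$. Since $U_A$ and $U_B$ lie in the rooms, Eq.~(\ref{tm}) shows that one value of $F_\theta$ or $G_\theta$ costs $N^{O(R)}$.

\subsection{Higher dimensions}
\label{higher}

The separation above uses planarity. In general dimension we instead insert the monomers cell by cell into tables indexed by partial sequences, merging the tables whose remaining work is the same. The scheme is in the spirit of Yates's algorithm~\cite{Y37}.

Let $\LL$ have $V\ge1$ variable positions, and put $h=\lceil\lambda'(N/V)\log N\rceil$, where the constant $\lambda'$ is chosen later. Assume $2\le h\le N$. The wall $\alpha\in\{0,\dots,h-1\}$ now consists of the sites with at least one coordinate congruent to $\alpha$ modulo $h$. The tally $\tau$ lists the $h$ wall occupation numbers, and we choose the smallest $\alpha$ that minimizes this number. The wall then holds at most $\mu=DN/h$ monomers. It cuts $\Lambda$ into cells of side less than $h$.

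A {\it plan} consists of $\tau$ and the spins on the wall. Every conformation has exactly one plan. By the runs, a plan determines the set $J$ of labels in each cell. For each cell with $J\ne\emptyset$ we write a {\it card}, which records the cell, the set $J$, and the spins on the adjacent wall sites. The {\it size} $b$ of a card is one plus the number of occupied adjacent wall sites. Its {\it value} $v$ is the number of variable positions in $J$. We list the cards of a plan in order of increasing $v/b$, breaking ties by the position of the cell.

A {\it state} is a triple $(\alpha,\tau',s)$, where $\tau'$ is a tally and $s$ is a terminal segment of the list of some plan with wall $\alpha$. Its table has one polynomial for each choice of types at the positions that belong to no set $J$ in $s$. All tables start at zero, and are filled in two stages.
\begin{enumerate}
\item For each plan, take the product of the weights of the edges with no end in a listed cell, the unlisted cells being empty. This depends only on the types of the wall labels. Add it to the table of $(\alpha,\tau-\tau({\rm wall}),\text{full list})$.
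\item Process the states in order of decreasing list length. Let $s$ consist of a card followed by $s'$. For each tally $\tau''\le\tau'$, multiply the table of $(\alpha,\tau',s)$ by the transfer matrix sum for that card, taken with labels in $J$ and tally $\tau''$. Add the result to the table of $(\alpha,\tau'-\tau'',s')$.
\end{enumerate}
The factor in the second stage depends only on the types of $J$ and of the adjacent wall labels, all of which index the new table. It does not depend on the plan from which the state came. By linearity, the tables of the states $(\alpha,0,\emptyset)$ add up to the sum over all plans of the weights of their conformations, which is $Z_a$.

\section{Result}
\label{result}

\begin{theorem}
\label{thm2}
Let $D=2$. There is an $M=\Theta(\sqrt N\log N)$ with the following property for all large $N$. For every library $\LL$ with $M$ consecutive variable positions, all the partition functions $Z_a$, $a\in\LL$, can be calculated deterministically in time $|\LL|\,N^{O(1)}$. The calculation splits into independent jobs of equal size, each treating at most $q^M$ sequences and using memory $\exp[O(\sqrt N\log N)]$.
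\end{theorem}

We use Coppersmith's theorem~\cite{C82}, in the algorithmic form given by Williams~\cite{W18}. For a prime $p$, the product of an $m\times\lfloor m^{0.1}\rfloor$ matrix and an $\lfloor m^{0.1}\rfloor\times m$ matrix over $\mathbb F_p$ can be calculated deterministically in time $m^2(\log m+\log p)^{O(1)}$. The idea of using it to evaluate a function on all of its inputs is due to Williams~\cite{W14}.

\medskip
\pf A job is a choice of the types outside the window. It suffices to treat one job, so let $\LL$ vary only in the window.

{\it Number of terms.} A candidate term is specified by the following choices.
\begin{itemize}
\item The outline, counted by Eq.~(\ref{noutline}).
\item At most $2R$ occupied spins in the wall, and the spins on the $t^2|Y|=O(R)$ sites of $Y$. These give $N^{O(R)}$ choices.
\item At most $12\sqrt k$ stretches of $C$, each given by its first site and at most $\ell+1$ directions. Each has at most $(2N+1)^24^{\ell+1}$ choices.
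\item The types of $O(R)$ labels, and the tally $\tau'$. These give $N^{O(R)}$ choices.
\end{itemize}
The number $\rho$ of candidate terms thus satisfies
\be
\log\rho\le M\left[\frac{\log(4et^2)}{t}+\frac{24}{\sqrt k}\right]+c_1R\log N ,
\ee
where $c_1$ does not depend on $\lambda$. Enlarge $c_1$ so that $2^{c_1R\log N}$ also bounds the cost of Lemma~\ref{geom} and of one value of $F_\theta$ or $G_\theta$.

With the constants of Eq.~(\ref{param}), the bracket is less than $1/600$. Choose $\lambda$ so that $c_1R\log N\le M/600$. Then
\be
\rho\le2^{M/300}.
\label{rho}
\ee

{\it Cost of the factors.} Let $L_A,L_B,L_C$ be the numbers of choices of $a_A,a_B,a_C$, so that $|\LL|=L_AL_BL_C$. Every window position is variable, so Eq.~(\ref{sizes}) gives $L_A,L_B\ge2^{M/25}$. Each $F_\theta$ and each $G_\theta$ therefore has at most $|\LL|\,2^{-M/25}$ values. Listing the terms and calculating all these values takes time
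\be
O\!\left(2^{M/300}\cdot2^{M/600}\cdot|\LL|\,2^{-M/25}\right)=O(|\LL|).
\ee

{\it Cost of the products.} Put $z=4^N$ and work modulo an odd prime $p$ with $O(\log N)$ bits. Let $m=2^{\lfloor M/25\rfloor}$. For large $N$, Eq.~(\ref{rho}) gives $\rho\le m^{0.1}$.

For each partition and each $a_C$, cut the product in Eq.~(\ref{product}) into output blocks of size $m\times m$, padding with zeros. There are at most $4L_AL_B/m^2$ blocks, and each costs $m^2N^{O(1)}$ by Coppersmith's theorem. Summing over $a_C$ and the partitions gives the time $3^k|\LL|\,N^{O(1)}$.

{\it Recovery of the integers.} We have $|K|\le K_0=2N\max|n|$, and there are fewer than $4^N$ conformations. At $z=4^N$, the number $z^{K_0}Z_a(z)$ is thus an integer of $O(N^2)$ bits, whose digits in base $4^N$ are the $\Omega_a(K)$. The Chinese remainder theorem recovers it from its residues modulo the first $O(N^2)$ odd primes.

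The memory of a job is bounded by its running time, which is at most $q^MN^{O(1)}$. \epf

The output alone consists of $|\LL|$ polynomials, so the time is optimal up to a polynomial factor. The jobs exchange no data and have the same time bound. On $P$ nodes the time is therefore $|\LL|\,N^{O(1)}/P$, for every $P$ up to the number of jobs. For the full library this number is $q^{N-M}$.

A segment of any length $M'\le N$ can be enlarged, if necessary, to length $M$. Hence all $q^{M'}$ variants of that segment are treated in time
\be
\left(q^{M'}+2^{O(\sqrt N\log N)}\right)N^{O(1)} .
\ee
The subexponential cost is thus added to the number of sequences, instead of multiplying it.

\begin{corollary}
On the square lattice, the following can be found in time $q^NN^{O(1)}$: the partition function of every sequence; every sequence whose ground state is unique up to lattice symmetries, together with that ground state; and the number of such sequences folding to each of these structures.
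\end{corollary}

\pf The first statement is Theorem~\ref{thm2} for the full library. Each symmetry class of conformations has exactly one member whose first bond points along $+x$ and whose first vertical bond, if there is one, points along $+y$. Once the index of that vertical bond is fixed, these are restrictions on single spins. So $O(N)$ runs of the algorithm give the partition functions with each class counted once.

The ground state is unique exactly when the coefficient of the power of $z$ with lowest energy is 1. Repeat the calculation with bond $i$ restricted to each direction in turn. The direction for which this power survives is the direction of bond $i$ in the ground state. This takes $O(N^2)$ runs in all. Sorting the ground states gives the last statement. \epf

\begin{theorem}
\label{thmD}
Let $D\ge2$. For every library $\LL$ with $V\ge1$ variable positions, all the partition functions $Z_a$, $a\in\LL$, can be calculated deterministically in time $|\LL|\exp[O((N/V)^{D-1}\log^DN)]$. In particular, all $q^N$ sequences take time $q^N\exp[O(\log^DN)]$.
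\end{theorem}

\pf Let $N\ge2$. If $h>N$, direct enumeration costs $e^{O(N)}$ per sequence, which is within the bound. Otherwise $\mu\ge1$, and we use the algorithm of Sec.~\ref{higher}.

{\it Number of cards.} Every run in a cell, except one starting at label 1, follows its own adjacent wall monomer. The set $J$ on a card of size $b$ is thus a union of at most $b$ intervals. For given $\alpha$ there are consequently at most $N^{cb}$ cards of size $b$, where $c$ depends only on $D$. Since $b=O(h^{D-1})$, there are $N^{O(h^{D-1})}$ cards in all.

{\it Values and sizes.} A plan has at most $\mu+1$ cards, and a wall site is adjacent to at most two cells. Also $\mu\le DV/(\lambda'\log N)$. For $\lambda'\ge8D(c+2)$, the cards of a plan therefore satisfy
\be
\sum b\le3\mu+1\le4\mu,\qquad \sum v\ge V-\mu\ge V/2,\qquad \frac{\sum v}{\sum b}\ge(c+2)\log N .
\ee
The cards are sorted by increasing $v/b$, so the last inequality also holds for every nonempty terminal segment $s$. Writing $v(s)$ and $b(s)$ for its total value and size, we get $2^{-v(s)}\le N^{-(c+2)b(s)}$. Summing over all distinct lists $s$ that occur with a given $\alpha$ yields
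\be
\sum_s2^{-v(s)}\le\sum_{j\ge0}\Big(\sum_{b\ge1}N^{cb}N^{-(c+2)b}\Big)^j\le\sum_{j\ge0}3^{-j}<2 .
\label{kraft}
\ee

{\it First stage.} There are at most $(N+1)^hN^{c'\mu}$ candidate plans, where $c'$ depends only on $D$. If also $\lambda'\ge2c'D$, then $N^{c'\mu}\le2^{V/2}$. The table of a full list has at most $|\LL|\,2^{-V/2}$ entries. This stage therefore costs $|\LL|\,N^{O(h)}$.

{\it Second stage.} The table of a state with list $s'$ has at most $|\LL|\,2^{-v(s')}$ entries. Each list $s'$ is reached from at most $N^{O(h^{D-1})}$ states, since such a state is given by $s'$, one card and one tally. By Eq.~(\ref{tm}), each entry costs $N^{O(h^{D-1})}$ for each of these states. Only states that are actually reached are stored, in a search tree whose keys have polynomial length.

Summing over $s'$ with Eq.~(\ref{kraft}), and then over $\alpha$, gives the time $|\LL|\,N^{O(h^{D-1})}$. This is Eq.~(\ref{mainD}). \epf

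This calculation also splits into independent jobs. For any fixed $0<\delta<1$, fix all but $\lceil\delta N\rceil$ positions of the full library in each job. The cost per sequence is still $\exp[O(\log^DN)]$, and the memory per node is $q^{\delta N+o(N)}$.

At the other extreme, a single sequence can be placed in a library with $V=\lceil N^{1-1/D}\log N\rceil$. Its whole density of states is then obtained in time $\exp[O(N^{1-1/D}\log N)]$, the order of the ground-state bound of Ref.~\cite{FW07}.

\section{Discussion}

We have shown that exact partition functions of square-lattice heteropolymers cost polynomial time each, once a segment of order $\sqrt N\log N$ monomers is allowed to vary. In higher dimensions the cost per sequence of a complete scan is quasi-polynomial. As in Ref.~\cite{LKL11}, the conformations are classified geometrically and the nodes do not communicate. There the tasks are $O(N^2)$ boxes of very unequal weight, which limits the useful number of nodes. Here the tasks are exponentially many sublibraries of equal size.

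The results are asymptotic, and we have not implemented the algorithms. The constants in Eq.~(\ref{param}) were chosen to simplify the proof. They do not affect the degree of the polynomial in Eq.~(\ref{main2}), but they make its prefactor, and the smallest $N$ to which it applies, enormous. For chains of presently accessible length, and for a single homopolymer, the earlier methods remain preferable.

Two questions are left open. The first is how short the window can be. Polynomial cost per sequence for windows of length $M$ implies a time $2^{O(M)}N^{O(1)}$ for one sequence, so this question is tied to the complexity of the single-chain problem. The second is whether the cost per sequence is polynomial for $D\ge3$. Lemma~\ref{geom} has no direct analogue there, since any number of stretches can all touch one another.

\begin{thebibliography}{99}
\bibitem{LD89} K. F. Lau and K. A. Dill, Macromolecules {\bf 22}, 3986 (1989).
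\bibitem{LHTW96} H. Li, R. Helling, C. Tang, and N. Wingreen, Science {\bf 273}, 666 (1996).
\bibitem{IT02} A. Irb\"ack and C. Troein, J. Biol. Phys. {\bf 28}, 1 (2002); arXiv:cond-mat/0201009.
\bibitem{HIT11} C. Holzgr\"afe, A. Irb\"ack, and C. Troein, J. Chem. Phys. {\bf 135}, 195101 (2011).
\bibitem{SBJ05} R. Schiemann, M. Bachmann, and W. Janke, J. Chem. Phys. {\bf 122}, 114705 (2005); arXiv:q-bio/0405009.
\bibitem{LKL11} J. H. Lee, S.-Y. Kim, and J. Lee, {\it Parallel algorithm for calculation of the exact partition function of a lattice polymer}, arXiv:1101.1664.
\bibitem{L16} J. Lee, {\it Transfer matrix algorithm for computing the exact partition function of a square lattice polymer}, arXiv:1612.01275.
\bibitem{BGJ20} N. R. Beaton, A. J. Guttmann, and I. Jensen, {\it Two-dimensional interacting self-avoiding walks: new estimates for critical temperatures and exponents}, arXiv:1911.05852.
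\bibitem{Z19} S. Zbarsky, {\it Asymptotically faster algorithm for counting self-avoiding walks and self-avoiding polygons}, arXiv:1903.04054.
\bibitem{FW07} B. Fu and W. Wang, SIAM J. Comput. {\bf 37}, 1014 (2007).
\bibitem{CGPPY98} P. Crescenzi, D. Goldman, C. Papadimitriou, A. Piccolboni, and M. Yannakakis, J. Comput. Biol. {\bf 5}, 423 (1998).
\bibitem{BL98} B. Berger and T. Leighton, J. Comput. Biol. {\bf 5}, 27 (1998).
\bibitem{E80} I. G. Enting, J. Phys. A {\bf 13}, 3713 (1980).
\bibitem{B94} B. S. Baker, J. ACM {\bf 41}, 153 (1994).
\bibitem{D00} H. N. Djidjev, Algorithmica {\bf 28}, 51 (2000).
\bibitem{H11} S. Har-Peled, {\it A simple proof of the existence of a planar separator}, arXiv:1105.0103.
\bibitem{K36} P. Koebe, Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl. {\bf 88}, 141 (1936).
\bibitem{Y37} F. Yates, {\it The Design and Analysis of Factorial Experiments} (Imperial Bureau of Soil Science, Harpenden, 1937).
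\bibitem{C82} D. Coppersmith, SIAM J. Comput. {\bf 11}, 467 (1982).
\bibitem{W18} R. Williams, {\it New algorithms and lower bounds for circuits with linear threshold gates}, Theory Comput. {\bf 14}, no.~17 (2018); arXiv:1401.2444.
\bibitem{W14} R. Williams, {\it Nonuniform ACC circuit lower bounds}, J. ACM {\bf 61}, article 2 (2014).
\end{thebibliography}

\end{document}
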